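\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sep}{\textnormal{\textsc{Separate}}}
\newcommand{\learn}{\textnormal{\textsc{Learn}}}

\title{Learning Polyhedra with a Margin by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Patel and Vempala that intersections of $k$ halfspaces in $\R^n$ with margin $\rho$ can be PAC learned to error $\eps$ in time $2^{O(\sqrt{n\log(1/\rho)\log k})}\cdot\poly(k,\eps^{-1},\rho^{-1})$. The algorithm repeatedly runs the Perceptron on all the positive examples and a few random negative ones, rounds the weights, and intersects the resulting halfspaces. Its analysis is a union bound over the rounded halfspaces. It needs no sampling from convex bodies, no volume estimates, no VC theory and no boosting theorem. Changing one parameter gives their soft margin theorem as well.
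\end{abstract}

\section{Introduction}

One of the oldest questions in learning theory is how much harder several halfspaces are to learn than one. In its basic form, the learner sees random points of $\R^n$ labeled by
\[
f(x)=\begin{cases}+1 & \text{if } w_i\cdot x>\theta_i \text{ for every } i\in[k],\\ -1&\text{otherwise,}\end{cases}
\]
where the unit vectors $w_i$ and the thresholds $\theta_i$ are unknown. With no further assumptions, subexponential algorithms were found only this year, by Alman, Patel and Servedio \cite{APS26} for small $k$, with an improvement for $k=2$ by Lu \cite{Lu26}.

More is possible when the data have a margin $\rho$. A series of algorithms \cite{AV06,KS08,GK19,GKKN21} exploited this at a cost exponential in $k$ or in a power of $1/\rho$. Patel and Vempala \cite{PV26} then obtained time $2^{\widetilde O(\sqrt n)}$ whenever $k$ and $1/\rho$ are polynomial in $n$.

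\paragraph{Lower bounds.}
In that regime the exponent $\sqrt n$ is optimal for Statistical Query algorithms, up to logarithmic factors \cite{KS07}. Lattice assumptions give similar evidence against general algorithms \cite{Tie24}. It therefore seems worthwhile to have the simplest possible account of the upper bound.

\paragraph{Our work.}
The only earlier proof that we know is the one in \cite{PV26}. It draws a nearly uniform point from a convex body of consistent halfspaces, and so depends on the theory of polynomial-time sampling from convex bodies. Two volume estimates and a VC bound show that this point is a useful weak hypothesis. The hard margin theorem then follows from a boosting theorem. The soft margin theorem uses a second, purpose-built booster that tests its candidates on fresh samples.

We observe that the consistent halfspace need not be random. Once weights are rounded to small integers, \emph{any} consistent halfspace will do, because there are too few such halfspaces for a useless one to be consistent by accident. The Perceptron can then replace the sampler, and a union bound replaces the volume estimates. Moreover, on a fixed sample, a halfspace that accepts every positive example can do no harm. So we keep every halfspace we find, test none of them, and prove both theorems with a single loop. The only outside result we use is Hoeffding's inequality.

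\subsection{Results}

We prove the two main theorems of \cite{PV26}, with the same hypotheses and running times. The margin notions are recalled in Definition~\ref{def:margin}.

\begin{theorem}[\cite{PV26}]\label{thm:hard}
Let $\eps,\delta,\rho\in(0,1/3)$. An intersection $f$ of $k$ halfspaces can be $(\eps,\delta)$-PAC learned, under any distribution that has margin $\rho$ with respect to $f$, in time
\[
2^{O\left(\sqrt{n\log(1/\rho)\log k}\right)}\cdot\poly\left(k,\eps^{-1},\rho^{-1},\log(\delta^{-1})\right).
\]
\end{theorem}

\begin{theorem}[\cite{PV26}]\label{thm:soft}
Let $\eps,\delta,\rho\in(0,1/3)$. Under any distribution whose $\rho$-soft margin with respect to an intersection $f$ of $k$ halfspaces is $\eta$, one can find, with probability at least $1-\delta$, an intersection of halfspaces with error at most $\eta+\eps$ in time
\[
2^{O\left(\sqrt{n\log(1/\rho)\log(k/\eps)}\right)}\cdot\poly\left(k,\eps^{-1},\rho^{-1},\log(\delta^{-1})\right).
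\]
\end{theorem}

When $k=1$, a factor $\poly(n)$ is understood in Theorem~\ref{thm:hard}, since the learner must read its examples. As a by-product of our proof, the hypothesis in Theorem~\ref{thm:hard} is also an intersection of halfspaces. In \cite{PV26} this is obtained only at the larger cost of Theorem~\ref{thm:soft}.

\subsection{Technical Overview}

Assume a hard margin and fix a sample. Let $P$ be its positive points and $U$ the negative points that we have not yet cut off. Some facet of the target cuts off a $1/k$ fraction of $U$ with margin $\rho$. If we draw $t$ random points of $U$, then with probability at least $k^{-t}$ they all lie beyond that facet. In that case the Perceptron, followed by rounding, separates them from $P$ by a halfspace from a fixed family of size at most $M=(1/\rho)^{O(n)}$.

A halfspace that cuts off less than a $\gamma$ fraction of $U$ cuts off all $t$ points with probability at most $\gamma^t$. Hence we cut off at least a $\gamma$ fraction of $U$ with probability at least
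\[
k^{-t}-M\gamma^t .
\]
We may therefore take $\gamma\approx M^{-1/t}/k$, and about $k^{t+1}M^{1/t}$ attempts halve $U$. The choice $t\approx\sqrt{\log M/\log k}$ gives Theorem~\ref{thm:hard}. For a soft margin, the fraction $1/k$ becomes $\eps/(2k)$.

\paragraph{Sources of the ideas.}
The plan of fitting many positives and a few negatives that happen to share a facet is due to Patel and Vempala \cite{PV26}. So are the estimate $\gamma^t$, which they use to bound a volume, and the balancing of $t$. They also use covering for their soft margin theorem. Gottlieb, Kaufman, Kontorovich and Nivasch \cite{GKKN21} already combine a finite net of halfspaces, the Perceptron, and a greedy cover of a fixed sample. Their algorithm enumerates the net after a random projection, whereas we only count ours. The union bound is that of Occam's razor \cite{BEHW87}, applied to hypotheses whose error on $U$ is close to $1$. Learning intersections by covering a sample is classical \cite{BEHW89}, as is the Perceptron analysis \cite{Nov62,DH73}. Our contribution is to show that these elementary tools suffice to carry out the plan of \cite{PV26}.

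\section{Preliminaries}

\textbf{Notation.} We write $\log$ for the base two logarithm and $\|\cdot\|$ for the Euclidean norm. A function $h$ \emph{accepts} $x$ if $h(x)=+1$ and \emph{rejects} $x$ if $h(x)=-1$. Collections of examples are counted with multiplicity. Time is measured in arithmetic operations.

\subsection{PAC Learning}

The learner receives independent examples $(x,f(x))$, with $x$ drawn from an unknown distribution $\calD$. The \emph{error} of a hypothesis $h$ is $\Pr_{x\sim\calD}[h(x)\neq f(x)]$. To $(\eps,\delta)$-PAC learn $f$ is to output a hypothesis of error at most $\eps$ with probability at least $1-\delta$.

\begin{lemma}[Hoeffding \cite{Hoe63}]\label{lem:hoeffding}
Let $\hat q$ be the frequency, in $m$ independent trials, of an event of probability $q$. For every $\eps>0$ we have $\Pr[q>\hat q+\eps/2]\le e^{-m\eps^2/2}$.
\end{lemma}

\subsection{Halfspaces}

Margins are measured relative to $R=\sup_{x\in\mathrm{supp}(\calD)}\|x\|$. As in \cite{PV26}, the learner knows $k$ and $\rho$, and the data are rescaled so that $R=1$. From now on all points lie in the unit ball.

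\begin{definition}[Margin and Soft Margin]\label{def:margin}
Let $N_i=\{x: w_i\cdot x-\theta_i\le-\rho\}$. The distribution $\calD$ has \emph{margin} $\rho$ with respect to $f$ if every negative point in its support lies in some $N_i$. Its \emph{$\rho$-soft margin} is
\[
\eta=\Pr_{x\sim\calD}\Big[\min_{i\in[k]}(w_i\cdot x-\theta_i)\in[-\rho,0]\Big].
\]
\end{definition}

Call a negative point \emph{deep} if it lies in some $N_i$, and \emph{shallow} otherwise. The shallow points have probability at most $\eta$, and probability $0$ if $\calD$ has margin $\rho$. We may assume $|\theta_i|\le2$, since clipping the thresholds to $[-2,2]$ changes neither $f$ nor any $N_i$ on the unit ball.

\subsection{Separating with Small Integer Weights}

Put $d=n+1$ and $Q=\lceil 31/\rho\rceil$. For $z\in\Z^d$, let $h_z$ be the halfspace that accepts $x$ exactly when $z\cdot(x,1)>0$, and set
\[
\calH=\{h_z: z\in\Z^d,\ \|z\|_1\le Qd\}.
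\]
This family contains the constant $+1$. Choosing the signs and then the absolute values of the coordinates of $z$, we get
\begin{equation}\label{eq:count}
|\calH|\le 2^d\binom{Qd+d}{d}\le\big(2e(Q+1)\big)^d\le (200/\rho)^d=:M .
\end{equation}

\begin{algo}[$\sep(P,S)$]
The input is a finite collection $P$ of positive points and a finite collection $S$ of negative points. Let $A=\{f(x)\,(x,1):x\in P\cup S\}$.
\begin{enumerate}
\item Set $v=0$. Repeat $Q^2$ times: if some $a\in A$ has $v\cdot a\le1$, add the first such $a$ to $v$.
\item Round each coordinate of $\sqrt d\,v$ to a nearest integer, obtaining $z$.
\item If $\|z\|_1\le Qd$ and $z\cdot a>0$ for all $a\in A$, return $h_z$. Otherwise fail.
\end{enumerate}
\end{algo}

By Step 3, any halfspace returned lies in $\calH$, accepts all of $P$, and rejects all of $S$.

\begin{lemma}\label{lem:separate}
If $S\subseteq N_i$ for some $i$, then $\sep(P,S)$ does not fail.
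\end{lemma}

\begin{proof}
Let $u=\frac6\rho\,(w_i,\frac\rho2-\theta_i)$. Then $\|u\|\le15/\rho$, and every $a\in A$ satisfies $u\cdot a\ge3$ and $\|a\|^2\le2$. At each update in Step 1,
\[
\|v+a-u\|^2-\|v-u\|^2=2\,v\cdot a-2\,u\cdot a+\|a\|^2\le 2-6+2=-2 .
\]
So there are at most $\|u\|^2/2<Q^2$ updates, and the final $v$ has $v\cdot a>1$ for all $a\in A$. It also has $\|v-u\|\le\|u\|$, so $\|v\|\le30/\rho$. Since $\|z-\sqrt d\,v\|\le\sqrt d/2$, we conclude that
\[
z\cdot a>\sqrt d-\frac{\sqrt d}{2}\cdot\sqrt2>0\quad\text{for all }a\in A,
\qquad
\|z\|_1\le\sqrt d\,\|z\|\le d\Big(\frac{30}{\rho}+\frac12\Big)\le Qd. \qedhere
\]
\end{proof}

\section{Learning Intersections of Halfspaces}

We now prove the two theorems together. They differ in the choice of one parameter:
\[
K=k\quad\text{for Theorem~\ref{thm:hard}},\qquad\qquad K=2k/\eps\quad\text{for Theorem~\ref{thm:soft}}.
\]
Let $t$ be a positive integer, which we choose at the end, and put
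\[
\gamma=\frac{1}{K\,(2M)^{1/t}},\qquad\qquad p=\frac{\gamma}{2K^{t}} .
\]

\subsection{A Weak Learning Algorithm}

Our weak learner is a single call to $\sep$ on $t$ random negative points. The following lemma is the main step of the proof.

\begin{lemma}\label{lem:weak}
Let $P$ and $U\neq\emptyset$ be finite collections of positive and negative points, respectively, and suppose that some $N_i$ contains at least $|U|/K$ points of $U$. Let $S$ consist of $t$ independent uniform draws from $U$. Then, with probability at least $K^{-t}/2$, $\sep(P,S)$ returns a halfspace that rejects at least $\gamma|U|$ points of $U$.
\end{lemma}

\begin{proof}
With probability at least $K^{-t}$ we have $S\subseteq N_i$, and then a halfspace is returned, by Lemma~\ref{lem:separate}. Call $g\in\calH$ \emph{light} if it rejects fewer than $\gamma|U|$ points of $U$. A given light $g$ can be returned only if it rejects all of $S$, which has probability at most $\gamma^t$. By \eqref{eq:count} and a union bound, a light halfspace is returned with probability at most $M\gamma^t=K^{-t}/2$. Subtracting this from $K^{-t}$ proves the lemma.
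\end{proof}

\subsection{Covering the Sample}

The full algorithm repeats this step on one sample. The number of rounds and the sample size are
\[
T=\left\lceil\frac1p\ln\frac{4}{\eps\delta}\right\rceil,\qquad\qquad
m=\left\lceil\frac{2}{\eps^2}\Big(T\ln M+\ln\frac2\delta\Big)\right\rceil .
\]

\begin{algo}[$\learn$]
Draw $m$ examples. Let $P$ be the positive ones and $U$ the negative ones.
\begin{enumerate}
\item Repeat $T$ times, doing nothing once $U$ is empty:
\begin{enumerate}
\item Let $S$ consist of $t$ independent uniform draws from $U$.
\item If $\sep(P,S)$ returns a halfspace, keep it and delete from $U$ every point it rejects.
\end{enumerate}
\item Output the intersection $h$ of the halfspaces kept (the constant $+1$ if there are none).
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:cover}
In the setting of either theorem, with probability at least $1-\delta/2$, the output $h$ misclassifies at most $\eps m/2$ sample points that are not shallow.
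\end{lemma}

\begin{proof}
Fix the sample, and let $U_j$ be the value of $U$ after $j$ rounds. Every halfspace kept accepts $P$, so the sample points misclassified by $h$ are exactly those of $U_T$. Let $X_j=|U_j|$ if $U_j$ contains more than $\eps m/2$ deep points, and let $X_j=0$ otherwise. We must show that $\Pr[X_T>0]\le\delta/2$.

Suppose $X_j>0$. Then some $N_i$ contains at least $|U_j|/K$ points of $U_j$, by pigeonhole. Indeed, for Theorem~\ref{thm:hard}, all points of $U_j$ are deep and $K=k$. For Theorem~\ref{thm:soft}, some $N_i$ contains more than $\eps m/(2k)=m/K\ge|U_j|/K$ of them. By Lemma~\ref{lem:weak}, the next round deletes at least $p|U_j|$ points in expectation, and so
\[
\E[X_{j+1}\mid U_j]\le(1-p)X_j .
\]
This also holds if $X_j=0$, because $U$ only shrinks. Therefore $\E[X_T]\le e^{-pT}m\le\eps\delta m/4$. A positive $X_T$ exceeds $\eps m/2$, so Markov's inequality gives $\Pr[X_T>0]\le\delta/2$.
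\end{proof}

\subsection{Proof of Theorems \ref{thm:hard} and \ref{thm:soft}}

\begin{proof}
We first bound the error. Since $\calH$ contains the constant $+1$, the output $h$ is an intersection of $T$ members of $\calH$, with repetitions allowed. There are at most $M^T$ such intersections, and they do not depend on the sample. For each such $g$, let
\[
E_g=\{x: g(x)\ne f(x)\text{ and $x$ is not shallow}\}.
\]
By Lemma~\ref{lem:hoeffding} and a union bound, except with probability $M^Te^{-m\eps^2/2}\le\delta/2$, the probability of every $E_g$ under $\calD$ is at most its frequency in the sample plus $\eps/2$. By Lemma~\ref{lem:cover}, except with probability $\delta/2$, the frequency of $E_h$ is at most $\eps/2$. So with probability at least $1-\delta$,
\[
\Pr_{x\sim\calD}[h(x)\ne f(x)]\le\eps+\Pr_{x\sim\calD}[x\text{ is shallow}].
\]
The right side equals $\eps$ in Theorem~\ref{thm:hard} and is at most $\eps+\eta$ in Theorem~\ref{thm:soft}.

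It remains to bound the time. Each of the $T$ rounds takes $O(Q^2d\,(m+t))$ operations, so the total is $p^{-2}\cdot\poly(n,t,\eps^{-1},\rho^{-1},\log(\delta^{-1}))$. If $K\ge2$, choose $t=\big\lceil\sqrt{\log(2M)/\log K}\,\big\rceil$. Then
\[
\frac1p=2K^{t+1}(2M)^{1/t}\le 2K^2\cdot 4^{\sqrt{\log(2M)\log K}}=K^2\cdot2^{O\left(\sqrt{n\log(1/\rho)\log K}\right)} .
\]
The last exponential also absorbs the factor $\poly(n,t)$, since $\log(1/\rho)\ge1$ and $\log K\ge1$. Substituting $K=k$ and $K=2k/\eps$ gives the two stated bounds. The only remaining case is $K=k=1$, where $t=\lceil\log(2M)\rceil$ gives $p\ge1/4$ and hence polynomial time.
\end{proof}

\begin{remark}
Geometry entered only through \eqref{eq:count} and Lemma~\ref{lem:separate}. Let $\calH$ be any finite class of Boolean functions, with a routine that finds a member consistent with a labeled sample whenever one exists. Take this routine as $\sep$, take $M=|\calH|+1$, and let $N_i$ be the set rejected by the $i$th function in the target. The proof above then learns intersections of $k\ge2$ members of $\calH$ with $2^{O(\sqrt{\log M\log k})}\cdot\poly(k,\eps^{-1},\log(\delta^{-1}))$ examples, calls to the routine, and evaluations of members of $\calH$.
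\end{remark}

\end{document}
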